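# Optimal error estimates without step-size conditions for length-preserving finite element schemes for the Landau–Lifshitz–Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li, Li, Wang and Yang proved an $O(\tau+h^2)$ error bound in $L^2$ for a linear, mass-lumped, length-preserving scheme for the Landau–Lifshitz–Gilbert equation. Their theorem is two-dimensional. It requires $h^2\lesssim\tau\lesssim h^{\epsilon}$, a quasi-uniform mesh with a superconvergence property, and a solution in $W^{1,\infty}(0,T;W^{3,\infty})$. We prove the same bound with no relation between $\tau$ and $h$, for solutions in $W^{1,\infty}(0,T;H^2)$. It holds on every shape-regular mesh in two dimensions, and on weakly acute or moderately graded shape-regular meshes in three dimensions. We also prove the optimal $H^1$ bound uniformly in time, and energy decay without an angle condition. Both error bounds extend to Alouges' tangent plane scheme on weakly acute or quasi-uniform meshes.

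## 1. Setting and results

Let $\Omega$ be a bounded convex polytope in $\mathbb R^d$ or a flat $d$-torus, with $d\in\{2,3\}$. For $\gamma>0$ and $\beta\in\mathbb R$, consider
$$u_t=-\beta\,u\times\Delta u-\gamma\,u\times(u\times\Delta u),\qquad |u|=1\qquad\text{in }\Omega\times(0,T),\tag{1}$$
with the homogeneous Neumann condition if $\Omega$ is a polytope.

All meshes are conforming, simplicial and shape-regular. The largest and smallest element diameters are $h$ and $h_{\min}$. Let $V_h$ be the space of continuous piecewise affine functions, scalar or vector valued according to context. Its nodes are $x_i$, its hat functions are $\varphi_i$, and $I_h$ is nodal interpolation. Write $f_i=f(x_i)$ and $\mu_i=\int\varphi_i$, and define
$$a(f,g)=(\nabla f,\nabla g),\qquad (f,g)_h=\sum_i\mu_i\,f_i\cdot g_i,\qquad k_{ij}=-a(\varphi_i,\varphi_j)\quad(i\ne j).$$
The operator $\Delta_h:V_h\to V_h$ is given by $(\Delta_h\chi,\phi)_h=-a(\chi,\phi)$. We write $\|\cdot\|_t$ for the $L^t$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|f\|_h^2=(f,f)_h$.

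Let $\tau=T/N$, $t_n=n\tau$ and $u^n=u(t_n)$. The scheme of [1] starts from $m^0=I_hu^0$ and imposes, at every node,
$$\frac{\tilde m^{n+1}-m^n}{\tau}=-\beta\,m^n\times\Delta_h\tilde m^{n+1}-\gamma\,m^n\times(m^n\times\Delta_h\tilde m^{n+1}),\qquad m^{n+1}=\frac{\tilde m^{n+1}}{|\tilde m^{n+1}|}.\tag{2}$$

### Previous results

- **Huang, Li, Li, Wang and Yang [1]** prove the $L^2$ bound $O(\tau+h^2)$ for (2) when $d=2$ and $h^2\lesssim\tau\lesssim h^\epsilon$. They assume $u\in W^{1,\infty}(0,T;W^{3,\infty})\cap H^2(0,T;L^2)$. The mesh is quasi-uniform, and its triangles pair into $O(h^2)$-approximate parallelograms. The proof is written for right triangles.
- **Li, Li, Wang and Yang [2]** treat the finite difference version. For $d=3$ they need $h^2\lesssim\tau\lesssim h^{1+\epsilon}$, a range also announced in [1].
- **Cai and Yang [3]** obtain $O(\tau+h^2)$ in $\ell^\infty(L^2)$ and $O(\tau+h)$ in $\ell^2(H^1)$ with no step-size condition. Their result is for $\beta=0$ and $Q_1$ elements on quasi-uniform Cartesian meshes. It assumes $u\in L^\infty(W^{2,4}\cap H^3)$, $u_t\in L^\infty(H^2)$ and $u_{tt}\in L^\infty(L^2)$. They leave Landau–Lifshitz equations open. Earlier work of Gui, Li and Wang [4] for $\beta=0$ needs a lower bound on $\tau$.
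- **An, Li and Sun [6]** prove the optimal $H^1$ bound for the normalized tangent plane scheme of Alouges [5], under $h^{7/4}\lesssim\tau\lesssim h$ (see the account in [3]).

Estimates without step-size conditions are also known for schemes that do not preserve the length [7], and in $H^1$ for the nonlinear midpoint scheme on quasi-uniform meshes [8].

### New results

We use two mesh conditions.

**(A)** The mesh is weakly acute: $k_{ij}\ge0$ for all $i\neq j$. The ratio $h/h_{\min}$ is unrestricted.

**(G)** $h\le C_0h_{\min}^{\sigma}$ for fixed $C_0$ and $\sigma\in(3/4,1]$. There is no angle condition. The case $\sigma=1$ is quasi-uniformity.

**Theorem 1.** *Let $u\in W^{1,\infty}(0,T;H^2(\Omega))$ solve (1). If $d=2$, let the mesh be any shape-regular mesh. If $d=3$, assume in addition (A) or (G). There are $\varepsilon_0,C>0$ such that, whenever $\tau+h\le\varepsilon_0$, the solution of (2) satisfies*
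$$\max_{1\le n\le N}\big(\|m^n-u^n\|+\|\tilde m^n-u^n\|\big)\le C(\tau+h^2),\tag{3}$$
$$\max_{1\le n\le N}\big(\|m^n-u^n\|_{H^1}+\|\tilde m^n-u^n\|_{H^1}\big)\le C(\tau+h).\tag{4}$$
*Moreover, the energy $E(m)=\frac12\|\nabla m\|^2$ is nonincreasing, and*
$$E(m^{n+1})+(1-C\tau)\,\gamma\tau\,\|m^n\times\Delta_h\tilde m^{n+1}\|_h^2\le E(m^n).\tag{5}$$
*The constants depend only on $\Omega,T,\beta,\gamma$, the norm of $u$ in $W^{1,\infty}(0,T;H^2)$, the shape-regularity constant, and $C_0,\sigma$ if (G) is used.*

Inequality (5) is known under (A) [1, 5, 9]. The new point is that it holds without (A).

To state the second result, put
$$\alpha=\frac{\gamma}{\gamma^2+\beta^2},\qquad\kappa=\frac{\beta}{\gamma^2+\beta^2},\qquad G(m)x=\alpha x+\kappa\,m\times x,$$
and $\mathcal K(m)=\{\phi\in V_h:\phi_i\cdot m_i=0\text{ for all }i\}$. For a unit vector $m$, the map $G(m)$ inverts $x\mapsto\gamma x-\beta m\times x$ on $m^\perp$. So the first equation in (2) says that $\tilde m^{n+1}=m^n+\tau v^n$, where $v^n\in\mathcal K(m^n)$ solves
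$$(G(m^n)v^n,\phi)_h+a(m^n+\tau v^n,\phi)=0\qquad\text{for all }\phi\in\mathcal K(m^n).\tag{6}$$
This problem is coercive, hence uniquely solvable, and $|\tilde m_i^{n+1}|\ge1$. Replacing $(\cdot,\cdot)_h$ in (6) by the exact $L^2$ product gives the scheme of Alouges [5] with implicitness parameter $1$.

**Theorem 2.** *Let $d\in\{2,3\}$ and let $u$ be as in Theorem 1. On shape-regular meshes that are weakly acute or quasi-uniform, Alouges' scheme satisfies (3) and (4) whenever $\tau+h\le\varepsilon_0$.*

Three-dimensional meshes satisfying neither (A) nor (G) are not covered by these theorems.

### Method

We prove the $H^1$ bound first, by a relative energy argument in the spirit of weak–strong uniqueness [10]. As in analyses of projection-free schemes [11], we test with a tangential velocity error. The main new step is Lemma 6, which controls normalization in $H^1$ with a factor $1+C\tau$. The lack of such an estimate is identified as an obstacle in [2].

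The $L^2$ bound then follows by parabolic duality [12]. The complex structure of the sphere, familiar from the PDE theory [13], turns the error equation into a heat equation with a constant complex coefficient. Quadratic errors need only be small in $L^1$, so no superconvergence is required.

## 2. Preliminaries

Put
$$\varepsilon=\tau+h,\qquad D=\tau+h^2.$$
We always take $\varepsilon$ small. Then $h\varepsilon\le\varepsilon^2\le2D$ and $\tau\varepsilon^2\le2D^2$.

### 2.1 Finite element facts

The following facts are elementwise consequences of shape regularity [14]. Here $\chi,\phi\in V_h$, the set $S_i$ is the support of $\varphi_i$, and $\chi^*$ is the piecewise constant function equal to $\max_K|\chi|$ on each element $K$.

**(F1)** The norms $\|\chi\|_t$, $\|\chi^*\|_t$ and $(\sum_i\mu_i|\chi_i|^t)^{1/t}$ are uniformly equivalent, and $\|\chi\|\le\|\chi\|_h$. On $K$, $|\nabla\chi|$ is comparable to $h_K^{-1}\max_{x_i,x_j\in K}|\chi_i-\chi_j|$. Also $\|I_hf\|_{W^{1,6}}\le C\|f\|_{H^2}$. Consequently
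$$|\nabla I_h(\chi\phi)|\le C(\chi^*|\nabla\phi|+\phi^*|\nabla\chi|),\qquad\|I_h(f\chi)\|_{H^1}\le C\|f\|_{H^2}\|\chi\|_{H^1}.$$

**(F2)** We have $\|f-I_hf\|+h\|\nabla(f-I_hf)\|\le Ch^2\|f\|_{H^2}$. If $f$ is bounded in $H^2\cap W^{1,\infty}$, then $B=f\chi-I_h(f\chi)$ satisfies
$$\|B\|+h\|\nabla B\|\le C\min\{h\|\chi\|,\ h^2(\|\chi\|_\infty+\|\nabla\chi\|)\}.$$
The second bound is the elementwise interpolation estimate. For the first, subtract from $f$ its value at a vertex of $K$ and use the inverse inequality on $K$.

**(F3)** We have $|(\phi,\chi)-(\phi,\chi)_h|\le C\|\nabla\phi\|\min\{h\|\chi\|,h^2\|\nabla\chi\|\}$. Hence
$$|(f,\chi)-(f,\chi)_h|\le C\|f\|_{H^2}\min\{h\|\chi\|,h^2\|\chi\|_{H^1}\}.$$

**(F4)** We have
$$a(\chi,\phi)=\sum_{i<j}k_{ij}(\chi_j-\chi_i)\cdot(\phi_j-\phi_i),\qquad \mu_i(\Delta_h\chi)_i=\sum_{j\ne i}k_{ij}(\chi_j-\chi_i),$$
$$\sum_{j\ne i}|k_{ij}|\,|\chi_j-\chi_i|\,|\phi_j-\phi_i|\le C\int_{S_i}|\nabla\chi||\nabla\phi|.$$
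By Jensen's inequality, the function in $V_h$ with nodal values $\mu_i^{-1}\int_{S_i}|f|$ has $L^t$ norm at most $C\|f\|_t$.

If $m\in V_h$ has unit nodal values, (F4) gives
$$\lambda_i(m):=a(m,\varphi_im_i)=\frac12\sum_{j\ne i}k_{ij}|m_j-m_i|^2,\qquad|\lambda_i(m)|\le C\int_{S_i}|\nabla m|^2.\tag{7}$$
Under (A), $\lambda_i(m)\ge0$. This use of the sign of $k_{ij}$ goes back to Bartels [9].

### 2.2 Elliptic estimates

We use three published results for convex domains. They are classical on the torus. Let $\Phi\in H^1$ have mean zero and solve $-\Delta\Phi=f$ with the homogeneous Neumann condition.

- **(E1)** $\|\Phi\|_{H^2}\le C\|f\|$ [15].
- **(E2)** The orthogonal projection $\mathcal H$ of $L^2(\Omega)^d$ onto $\nabla H^1$ is bounded in $L^t$ for $1<t<\infty$ [16].
- **(E3)** $\|\nabla\Phi\|_\infty\le C\|f\|_t$ for $t>d$ [17].

The next lemma is proved in Section 7.

**Lemma 3.** *(a) If $d=2$, or if $d=3$ and (G) holds, there are mesh-independent exponents $p\in(d,4]$ and $r\in(p,\infty)$ such that*
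$$\|\nabla\chi\|_r\le C\|\Delta_h\chi\|_{p/2}\qquad(\chi\in V_h).\tag{S}$$
*(b) On every mesh allowed in Theorem 1, with a mesh-independent $b\in(0,1)$,*
$$\|\chi\|_\infty\le C\|\chi\|^{1-b}(\|\chi\|+\|\Delta_h\chi\|)^b\qquad(\chi\in V_h).\tag{8}$$

We fix $p$ as in (a), and take $p=4$ if (a) does not apply. Define $q$ by $1/p+1/q=1/2$. Since $p>d$, we have $W^{1,p}\subset L^\infty$, and $H^1\subset L^q$ compactly. Thus, for every $c>0$,
$$\|f\|_q\le c\|\nabla f\|+C_c\|f\|.\tag{9}$$

### 2.3 The exact solution

Equation (1) is equivalent to $G(u)u_t=\Delta u+|\nabla u|^2u$. Put $\dot u^n=(u^{n+1}-u^n)/\tau$. Both $u^n$ and $\dot u^n$ are bounded in $H^2$, which is an algebra embedded in $W^{1,6}\cap L^\infty$.

**Lemma 4.** *We have $\|\nabla u^n\|_\infty+\|\Delta u^n\|_\infty+\|\Delta_hI_hu^n\|\le C$, and*
$$G(u^n)\dot u^n=\Delta u^{n+1}+|\nabla u^n|^2u^n+R^n,\qquad\|R^n\|\le C\tau.\tag{10}$$

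*Proof.* For almost every $t$, the equation bounds $\Delta u$ in $L^3$. Since $W^{1,8/7}\subset L^{3/2}$, duality and (E2) bound $\nabla u$ in $L^8$. Then $\Delta u$ is bounded in $L^4$, so $\nabla u$ is bounded in $L^\infty$ by (E3), and hence so is $\Delta u$. These bounds extend to every $t$ because $u\in C([0,T];H^2)$.

For $\phi\in V_h$, elementwise interpolation and inverse estimates give
$$|a(I_hu^n,\phi)|\le|(\Delta u^n,\phi)|+C\sum_Kh_K|u^n|_{H^2(K)}\|\nabla\phi\|_{L^2(K)}\le C\|\phi\|.$$
This bounds $\Delta_hI_hu^n$.

For (10), average the equation over $(t_n,t_{n+1})$. The function $u$ is Lipschitz in time with values in $L^\infty$, and $\Delta u$ and $|\nabla u|^2u$ are Lipschitz with values in $L^2$. ∎

### 2.4 Error variables

Set
$$e^n=m^n-u^n,\quad\tilde e^n=\tilde m^n-u^n,\quad\theta^n=m^n-I_hu^n,\quad w^n=\tau v^n,\quad\rho^n=\tilde m^{n+1}-m^{n+1}.$$
Then $|e^n|,|\theta^n|\le2$, and
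$$\rho^n_i=s_i\,m_i^{n+1},\qquad s_i=\sqrt{1+|w_i^n|^2}-1\in\big[0,\tfrac12|w_i^n|^2\big].\tag{11}$$

We compare $v^n$ with the velocity obtained by rotating $m^n$ at the exact angular velocity:
$$\omega^n=u^n\times\dot u^n,\qquad z^n=v^n-I_h(\omega^n\times m^n)\in\mathcal K(m^n).$$
Since $|u^n+\tau\dot u^n|=1$, we have $\omega^n\times u^n=\dot u^n+\frac\tau2|\dot u^n|^2u^n$. Therefore
$$v^n=I_h\dot u^n+z^n+g^n,\qquad g^n=I_h\big(\omega^n\times\theta^n+\tfrac\tau2|\dot u^n|^2u^n\big).\tag{12}$$
By (F1) and (F2),
$$|g_i^n|\le C(|\theta_i^n|+\tau),\qquad\|g^n\|_{H^1}\le C(\|e^n\|_{H^1}+\varepsilon),\qquad|v^n|\le C+|z^n|.\tag{13}$$

## 3. The $H^1$ estimate

**Lemma 5 (linear step).** *For $0\le n<N$,*
$$\|\tilde e^{n+1}\|_{H^1}^2+\alpha\tau\|z^n\|^2+\tfrac12\tau^2\|z^n\|_{H^1}^2\le(1+C\tau)\|e^n\|_{H^1}^2+C\tau\varepsilon^2.$$

*Proof.* Drop the index $n$ and write $\tilde e=\tilde e^{n+1}$. Testing (6) and (10) with $z$ gives
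$$a(\tilde e,z)=-(G(m)v,z)_h+(G(u)\dot u,z)-(|\nabla u|^2,u\cdot z)-(R,z).$$
By (F3), the second term equals $(G(u)\dot u,z)_h$ up to $Ch\|z\|$. At the nodes,
$$G(m)v-G(u)\dot u=G(m)z+G(m)g+\kappa\,\theta\times\dot u,\qquad G(m)z\cdot z=\alpha|z|^2.$$
Also $u\cdot z=-\theta\cdot z$ at the nodes, so (F1) and (F2) give $\|u\cdot z\|_1\le C(\|\theta\|+h)\|z\|$. Hence
$$a(\tilde e,z)\le-\alpha\|z\|^2+C(\|e\|_{H^1}+\varepsilon)\|z\|.\tag{14}$$

By (12), $\tilde e-e=\tau(z+\hat g)$, where $\hat g=g+I_h\dot u-\dot u$ satisfies $\|\hat g\|_{H^1}\le C(\|e\|_{H^1}+\varepsilon)$. Using (14) and Young's inequality,
$$\begin{aligned}\|\tilde e\|_{H^1}^2-\|e\|_{H^1}^2+\tau^2\|z+\hat g\|_{H^1}^2&=2\tau\big[a(\tilde e,z)+(\tilde e,z)+(\tilde e,\hat g)_{H^1}\big]\\&\le-\alpha\tau\|z\|^2+C\tau\big(\|\tilde e\|_{H^1}^2+\|e\|_{H^1}^2+\varepsilon^2\big).\end{aligned}$$
Now use $\|z+\hat g\|_{H^1}^2\ge\frac12\|z\|_{H^1}^2-\|\hat g\|_{H^1}^2$ and absorb $C\tau\|\tilde e\|_{H^1}^2$. ∎

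**Lemma 6 (normalization).** *For $0\le n<N$,*
$$\begin{aligned}(1-C\tau)\|e^{n+1}\|_{H^1}^2+\|\rho^n\|_{H^1}^2\le{}&\|\tilde e^{n+1}\|_{H^1}^2+\tfrac\alpha2\tau\|z^n\|^2+C\tau\big(\|e^n\|_{H^1}^2+\varepsilon^2\big)\\&+C_1\tau^2\|\nabla e^{n+1}\|_p^2\,\|z^n\|_{H^1}^2.\end{aligned}$$
*Under (A), the last term can be omitted.*

*Proof.* Write $e^+=e^{n+1}$ and $m^+=m^{n+1}$, and drop the index $n$. Since $\tilde e^{n+1}=e^++\rho$,
$$\|e^+\|_{H^1}^2+\|\rho\|_{H^1}^2-\|\tilde e^{n+1}\|_{H^1}^2=2\sum_is_i\ell_i,\qquad\ell_i:=-(e^+,\varphi_im_i^+)_{H^1}.\tag{15}$$
Integration by parts gives
$$\ell_i=-\lambda_i(m^+)-(\Delta u^{n+1}+e^+,\varphi_im_i^+).$$
Put $B_i=\int_{S_i}|\nabla e^+|^2$. By (7) and Lemma 4,
$$|\ell_i|\le C(\mu_i+B_i),\qquad\text{and under (A) also}\quad\ell_i\le C\mu_i.\tag{16}$$

We compare $s_i$ with $\bar s_i=\frac12\tau^2|\dot u_i|^2$. These are nodal values of an $H^2$ function, so (F1) gives
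$$\sum_i\bar s_i\ell_i=-\tfrac12\tau^2\big(e^+,I_h(|\dot u|^2m^+)\big)_{H^1}\le C\tau^2\|e^+\|_{H^1}(1+\|e^+\|_{H^1})\le C\tau\big(\|e^+\|_{H^1}^2+\tau^2\big).\tag{17}$$

On $[0,\infty)$, the function $\sqrt{1+x}-1$ is $\frac12$-Lipschitz and differs from $x/2$ by at most $x^2/8$. With (12) and (13), this yields
$$|s_i-\bar s_i|\le C\tau^2\big(\tau+|\theta_i|+|z_i|+|z_i|^2\big)\le C\tau^2(1+|z_i|^2).$$
By (16),
$$(s_i-\bar s_i)\ell_i\le C\mu_i|s_i-\bar s_i|+C\tau^2B_i+C\tau^2|z_i|^2B_i.\tag{18}$$
Under (A), the last term in (18) is unnecessary. Indeed, if $s_i\ge\bar s_i$, we use $\ell_i\le C\mu_i$. If $s_i<\bar s_i$, then $|s_i-\bar s_i|\le\bar s_i\le C\tau^2$, because $s_i\ge0$.

The sums over $i$ of the three terms in (18) are bounded, respectively, by
$$C\tau^2\big(\tau+\|\theta\|+\|z\|+\|z\|^2\big),\qquad C\tau^2\|\nabla e^+\|^2,\qquad C\tau^2\|z\|_q^2\|\nabla e^+\|_p^2.$$
For small $\tau$, the first is at most $\frac\alpha4\tau\|z\|^2+C\tau(\|e\|^2+\varepsilon^2)$. Insert these bounds and (17) into (15), and use $H^1\subset L^q$. ∎

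Choose $\delta_0>0$ with $C_1\delta_0^2\le\frac14$.

**Proposition 7.** *Let $0\le n\le N$. Suppose that (A) holds, or that $\|\nabla e^j\|_p\le\delta_0$ for $1\le j\le n$. Then*
$$\max_{j\le n}\|e^j\|_{H^1}^2+\sum_{j<n}\big(\tau\|z^j\|^2+\tau^2\|z^j\|_{H^1}^2+\|\rho^j\|_{H^1}^2\big)\le C\varepsilon^2,\tag{19}$$
$$\|\tilde e^{j+1}\|_{H^1}^2+\tau\|z^j\|^2\le C\varepsilon^2\qquad\text{for }j\le\min\{n,N-1\}.\tag{20}$$

*Proof.* For $j<n$, adding Lemmas 5 and 6 gives
$$(1-C\tau)\|e^{j+1}\|_{H^1}^2+\tfrac\alpha2\tau\|z^j\|^2+\tfrac14\tau^2\|z^j\|_{H^1}^2+\|\rho^j\|_{H^1}^2\le(1+C\tau)\|e^j\|_{H^1}^2+C\tau\varepsilon^2.$$
Since $\|e^0\|_{H^1}\le Ch$, Gronwall's lemma gives (19). Lemma 5 then gives (20). ∎

This proves (4) under (A).

## 4. Removing the angle condition

**Proposition 8.** *Assume (S). If $\varepsilon$ is small enough, then $\|\nabla e^n\|_p\le\delta_0$ for all $n\le N$.*

*Proof.* We begin with four estimates.

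*Interpolation.* Define $\vartheta\in(0,1)$ by $1/p=\vartheta/2+(1-\vartheta)/r$. If $\chi\in V_h$ and $\|\chi-u^j\|_{H^1}\le C\varepsilon$, then Hölder's inequality and (S) give
$$\|\chi-u^j\|_{W^{1,p}}\le C\varepsilon^\vartheta\big(1+\|\Delta_h\chi\|_{p/2}\big).\tag{21}$$

*The multiplier.* Define $\Lambda^n\in V_h$ and $y^n\in\mathcal K(m^n)$ by
$$\Lambda_i^n=-m_i^n\cdot(\Delta_h\tilde m^{n+1})_i,\qquad y^n=\Delta_h\tilde m^{n+1}+I_h(\Lambda^nm^n).\tag{22}$$
By (6), $y^n=I_h(G(m^n)v^n)$, so $|y_i^n|^2=(\alpha^2+\kappa^2)|v_i^n|^2$. Dropping $n$, we have $m_i\cdot(w_j-w_i)=-(m_j-m_i)\cdot w_j$ because $w\in\mathcal K(m)$. Hence
$$\mu_i\Lambda_i=\lambda_i(m)+\sum_{j\ne i}k_{ij}(m_j-m_i)\cdot(w_j-w_i)+\mu_i\,w_i\cdot(\Delta_hm)_i.$$
By (F4),
$$\|\Lambda^n\|_{p/2}\le C\|\nabla m^n\|_p\big(\|\nabla m^n\|_p+\|\nabla w^n\|_p\big)+C\|w^n\|_\infty\|\Delta_hm^n\|_{p/2}.\tag{23}$$

*A chain rule.* Extend $x/|x|$ from $\{|x|\ge1\}$ to a map on $\mathbb R^3$ with bounded first and second derivatives. Taylor expansion about $\tilde m_i^{n+1}$ in the formula for $\Delta_h$ in (F4) gives
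$$\|\Delta_hm^{n+1}\|_{p/2}\le C\big(\|\Delta_h\tilde m^{n+1}\|_{p/2}+\|\nabla\tilde m^{n+1}\|_p^2\big).\tag{24}$$

*The normalization increment.* In (11) we have $|s_i-s_j|\le\|w^n\|_\infty|w_i^n-w_j^n|$. So (F1) gives the pointwise bound
$$|\rho^n|+|\nabla\rho^n|\le C\|w^n\|_\infty\big(|\nabla w^n|+(w^n)^*(1+|\nabla m^{n+1}|)\big).\tag{25}$$

*The induction.* Put $\delta=\varepsilon^{\vartheta/2}$. For a constant $L\ge1$ chosen below, we prove
$$\|\Delta_hm^j\|_{p/2}\le L,\quad\|e^j\|_{W^{1,p}}\le\delta\quad(j\le n),\qquad\|w^j\|_{W^{1,p}}\le\delta\quad(j<n).\tag{26}$$
**In this proof, the constants $C$ do not depend on $L$.** Only the upper bound on $\varepsilon$ does. In particular, we require $\delta\le\delta_0$ and $L\delta\le1$.

For $n=0$, (26) follows from Lemma 4 and (21) if $L$ is large enough. Assume (26) for some $n<N$. Proposition 7 applies. Together with (13) and (23), it gives
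$$\tau\sum_{j\le n}\|v^j\|^2\le C,\qquad\|\nabla m^j\|_p\le C\quad(j\le n),\qquad\|\Lambda^j\|_{p/2}\le C\quad(j<n).\tag{27}$$

*Step 1: $\|v^n\|\le C$.* Testing (6) with $v^0$ gives
$$\alpha\|v^0\|_h^2+\tau\|\nabla v^0\|^2=(\Delta_hm^0,v^0)_h.$$
By Lemma 4, $\|v^0\|^2+\tau\|\nabla v^0\|^2\le C$.

Let $1\le j\le n$. We have $\tilde m^{j+1}-\tilde m^j=\tau v^j-\rho^{j-1}$. At each node, $y^j$ is orthogonal to $m^j$, and hence to $m^{j-1}+\tau v^{j-1}$. Subtract consecutive equations (22) and test with $y^j$:
$$(y^j-y^{j-1},y^j)_h+\tau a(v^j,y^j)=a(\rho^{j-1},y^j)+\tau(\Lambda^{j-1}v^{j-1},y^j)_h.\tag{28}$$
For any $m,v\in V_h$,
$$a(v,I_h(m\times v))=\sum_{i<l}k_{il}(v_l-v_i)\cdot\big((m_l-m_i)\times v_i\big).$$
By (F4) and (27), it follows that
$$a(v^j,y^j)\ge\alpha\|\nabla v^j\|^2-C\|\nabla v^j\|\,\|v^j\|_q.$$
By (F1), (25) and (27),
$$\|\nabla y^j\|\le C\|v^j\|_{H^1},\qquad\|\nabla\rho^{j-1}\|\le C\delta\tau\|v^{j-1}\|_{H^1}.$$
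Since $2/p+2/q=1$, the last term in (28) is at most $C\tau\|v^{j-1}\|_q\|v^j\|_q$. Using (9), Young's inequality and the smallness of $\delta$, we obtain
$$\|y^j\|_h^2+\alpha\tau\|\nabla v^j\|^2\le\|y^{j-1}\|_h^2+\alpha\tau\|\nabla v^{j-1}\|^2+C\tau\big(\|v^j\|^2+\|v^{j-1}\|^2\big).$$
Summing over $j$ and using (27) gives $\|v^n\|+\|y^n\|\le C$.

*Step 2: closing the induction.* Let $X=\|\Delta_h\tilde m^{n+1}\|_{p/2}$. Since $w^n=\tilde e^{n+1}-e^n+\tau\dot u^n$, estimates (19)–(21) give
$$\|\tilde e^{n+1}\|_{W^{1,p}}+\|w^n\|_{W^{1,p}}\le C\varepsilon^\vartheta(1+L+X).\tag{29}$$
Recall that $p/2\le2$. By (22), (23) and Step 1,
$$X\le C+CL\|w^n\|_{W^{1,p}}\le C+CL\varepsilon^\vartheta(1+L+X).$$
If $L^2\varepsilon^\vartheta$ is small, this implies $X\le C$, and then $\|\nabla\tilde m^{n+1}\|_p\le C$ by (29). Now (24) gives $\|\Delta_hm^{n+1}\|_{p/2}\le C_2$, with $C_2$ independent of $L$. We fix $L\ge C_2$, large enough also for the case $n=0$.

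By (S), $\|\nabla m^{n+1}\|_p\le C$. So (25) gives $\|\rho^n\|_{W^{1,p}}\le C\|w^n\|_{W^{1,p}}^2$. Since $e^{n+1}=\tilde e^{n+1}-\rho^n$, estimate (29) yields
$$\|e^{n+1}\|_{W^{1,p}}+\|w^n\|_{W^{1,p}}\le CL\varepsilon^\vartheta\le\delta$$
for small $\varepsilon$. This proves (26) for $n+1$. ∎

By Lemma 3(a), estimates (19) and (20) now hold with $n=N$ in every case of Theorem 1. This proves (4).

**Proof of (5).** Testing (6) with $w^n$ gives
$$E(\tilde m^{n+1})+\tfrac12\|\nabla w^n\|^2+\alpha\tau\|v^n\|_h^2=E(m^n).$$
Moreover,
$$E(m^{n+1})-E(\tilde m^{n+1})\le-a(m^{n+1},\rho^n)=-\sum_is_i\lambda_i(m^{n+1}).$$
Under (A), the right side is nonpositive. Otherwise, by (7), (9), (11) and Proposition 8, it is at most
$$C\|w^n\|_q^2\|\nabla m^{n+1}\|_p^2\le\tfrac12\|\nabla w^n\|^2+C\tau^2\|v^n\|_h^2.$$
Finally, (2) gives $\alpha\|v^n\|_h^2=\gamma\|m^n\times\Delta_h\tilde m^{n+1}\|_h^2$. ∎

## 5. The $L^2$ estimate

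In this section, the dot product and the forms $(\cdot,\cdot)$, $(\cdot,\cdot)_h$ and $a$ are extended bilinearly, without conjugation, to complex functions. Norms have their usual meaning.

### 5.1 A complex error variable

Define the matrix field $Z^n$ by
$$Z^nx=x-(u^n\cdot x)u^n+\mathrm i\,u^n\times x.$$
Then $Z^nu^n=0$ and $Z^n(u^n\times x)=-\mathrm iZ^nx$. Hence
$$Z^nG(u^n)=\nu Z^n,\qquad\nu=\alpha-\mathrm i\kappa=(\gamma+\mathrm i\beta)^{-1}.\tag{30}$$
By Lemma 4, $Z^n$ is bounded in $H^2\cap W^{1,\infty}$ and $\Delta Z^n$ is bounded in $L^\infty$. The field $Z^n$ satisfies the boundary condition, and $\|Z^{n+1}-Z^n\|_{H^2}\le C\tau$.

Let $\mathcal R_h:H^1\to V_h$ be the mean-preserving Ritz projection. The Aubin–Nitsche argument with (E1) gives $\|\mathcal R_hf\|\le\|f\|+Ch\|\nabla f\|$. Put
$$\zeta^n=I_h(Z^n\theta^n),\qquad\pi^n=\mathcal R_h\big(Z^n(I_hu^n-u^n)\big),\qquad\xi^n=\zeta^n+\pi^n.$$
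Applying (F2) to $u^n$ and $\dot u^n$, we obtain
$$\|\pi^n\|+\tau^{-1}\|\pi^{n+1}-\pi^n\|\le Ch^2.\tag{31}$$
In particular $\|\xi^0\|\le Ch^2$, because $\theta^0=0$.

Both $m^n$ and $u^n$ have unit length at the nodes, so $\theta^n_i=\operatorname{Re}\zeta^n_i-\frac12|\theta^n_i|^2u^n_i$. By (19), $\|\theta^n\|_4\le C\varepsilon$. Therefore
$$\|\theta^n\|\le\|\xi^n\|+CD.\tag{32}$$

**Lemma 9.** *For $0\le n<N$ and every complex $\psi\in V_h$,*
$$\Big|\nu\Big(\frac{\xi^{n+1}-\xi^n}{\tau},\psi\Big)_h+a(\xi^{n+1},\psi)\Big|\le C\big(F_n\|\psi\|_{H^1}+D\|\psi\|_\infty\big),\tag{33}$$
*where*
$$F_n=\|\theta^n\|+\|\theta^{n+1}\|+D+\varepsilon\|z^n\|+\tau\|z^n\|_{H^1}+\|\rho^n\|_{H^1}.$$

*Proof.* Call a term negligible if it is bounded by the right side of (33). Write $\approx$ for equality up to negligible terms. Quantities without a time index are at level $n$. Set
$$\phi=I_h(Z^{\mathsf T}\psi),\qquad c_i=m_i\cdot\phi_i,\qquad\phi^\perp=\sum_ic_i\,m_i\varphi_i.$$
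Then $\|\phi\|_{H^1}\le C\|\psi\|_{H^1}$ and $|\phi_i|\le C|\psi_i|$. Also $u_i\cdot\phi_i=0$, so $c_i=\theta_i\cdot\phi_i$.

The real and imaginary parts of $\phi-\phi^\perp$ lie in $\mathcal K(m)$, and $(G(m)v,\phi^\perp)_h=0$. Thus (6) gives
$$(G(m)v,\phi)_h+a(\tilde m^{n+1},\phi)=a(\tilde m^{n+1},\phi^\perp).$$
Now test (10) with $\phi$. Since $I_h(u\cdot\phi)=0$, (F2) shows that $(|\nabla u|^2,u\cdot\phi)$ is negligible. So are $(R,\phi)$ and, by (F3), the quadrature error in $(G(u)\dot u,\phi)$. Subtracting the two equations,
$$\underbrace{(G(m)v-G(u)\dot u,\phi)_h}_{J_1}+\underbrace{a(\tilde e^{n+1},\phi)}_{J_2}\approx\underbrace{a(\tilde m^{n+1},\phi^\perp)}_{J_3}.\tag{34}$$

*The term $J_1$.* At the nodes,
$$G(m)v-G(u)\dot u=G(u)z+G(u)g+\kappa\,\theta\times v.$$
By (13), the last two terms contribute at most
$$C(\|\theta\|+\tau)\|\psi\|+C\|\theta\|_4\|z\|\|\psi\|_4,$$
which is negligible. By (30),
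$$J_1\approx(G(u)z,\phi)_h=\nu(Zz,\psi)_h.\tag{35}$$
By (12), $\theta^{n+1}-\theta=\tau(z+g)-\rho$. Hence, at the nodes,
$$\frac{\zeta^{n+1}-\zeta^n}{\tau}=Zz+Zg+\frac{Z^{n+1}-Z}{\tau}\,\theta^{n+1}-\frac{Z\rho}{\tau}.$$
The second and third terms are negligible when tested with $\psi$. So is the fourth, because (11), (13) and (19) give
$$\tau^{-1}\|\rho\|_1\le C\tau\|v\|^2\le C(\tau+\tau\|z\|^2)\le CD.$$
With (31), we conclude that $J_1\approx\nu\tau^{-1}(\xi^{n+1}-\xi^n,\psi)_h$.

*The term $J_2$.* Write $e^+=e^{n+1}$. We claim that
$$J_2\approx a(e^+,\phi)\approx a(e^+,Z^{\mathsf T}\psi)\approx a(Ze^+,\psi)\approx a(Z^{n+1}e^+,\psi)\approx a(\xi^{n+1},\psi).$$
The five differences are bounded as follows.

1. The first is $a(\rho,\phi)$, which is at most $C\|\rho\|_{H^1}\|\psi\|_{H^1}$.
2. By (F2) and (19), the second is at most $C\varepsilon h(\|\psi\|_\infty+\|\nabla\psi\|)$.
3. Integration by parts, using the boundary condition for $Z$, gives
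$$a(e^+,Z^{\mathsf T}\psi)-a(Ze^+,\psi)=-((\Delta Z)e^+,\psi)-2\sum_{l=1}^d((\partial_lZ)e^+,\partial_l\psi).$$
This is at most $C(\|\theta^{n+1}\|+h^2)\|\psi\|_{H^1}$.
4. The fourth is at most $C\|Z^{n+1}-Z\|_{H^2}\|e^+\|_{H^1}\|\nabla\psi\|\le C\tau\|\nabla\psi\|$.
5. By the definition of $\pi^{n+1}$, the fifth equals $a(Z^{n+1}\theta^{n+1}-\zeta^{n+1},\psi)$. By (F2), this is at most $C\|\theta^{n+1}\|\|\nabla\psi\|$.

*The term $J_3$.* We have
$$J_3=\sum_ic_i\lambda_i(m)+\tau a(v,\phi^\perp).$$
Use (7), the bound $|\nabla m|\le C+|\nabla e|$, and $|c_i|\le C|\theta_i||\psi_i|\le C\|\psi\|_\infty$. They give
$$\Big|\sum_ic_i\lambda_i(m)\Big|\le C\|\theta\|\|\psi\|+C\|\nabla e\|^2\|\psi\|_\infty,$$
which is negligible by (19).

Since $\phi^\perp=I_h((m\cdot\phi)m)$, (F1) gives
$$\|\nabla\phi^\perp\|\le C(\|\psi\|_{H^1}+\varepsilon\|\psi\|_\infty).$$
Also $\tau\|\nabla v\|\le\tau\|z\|_{H^1}+C\tau$. This is at most $CF_n$, and by (19) it is also at most $C\varepsilon$. Hence $\tau a(v,\phi^\perp)$ is negligible, and $J_3\approx0$.

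Inserting the three results into (34) proves (33). ∎

### 5.2 Proof of (3)

Fix $1\le n\le N$, and define
$$\psi^j=\big(I-\tau(\gamma+\mathrm i\beta)\Delta_h\big)^{-(n-j)}\,\overline{\xi^n},\qquad0\le j\le n.$$
Then $\nu(\psi^j-\psi^{j+1})=\tau\Delta_h\psi^j$, so
$$\nu(\xi^{j+1}-\xi^j,\psi^j)_h+\tau a(\xi^{j+1},\psi^j)=\nu\big[(\xi^{j+1},\psi^{j+1})_h-(\xi^j,\psi^j)_h\big].\tag{36}$$

The operator $-\Delta_h$ has a real $(\cdot,\cdot)_h$-orthonormal eigenbasis with eigenvalues $x\ge0$. We have $|1+\tau(\gamma+\mathrm i\beta)x|\ge1+\gamma\tau x$, and
$$\frac{x}{(1+\gamma\tau x)^k}\le\frac1{\gamma t_k},\qquad\tau\sum_{k\ge1}\frac{x}{(1+\gamma\tau x)^{2k}}\le\frac1{2\gamma}.$$
Consequently, for $j<n$,
$$\|\psi^j\|\le C\|\xi^n\|,\qquad\|\Delta_h\psi^j\|\le\frac{C\|\xi^n\|}{t_{n-j}},\qquad\tau\sum_{j<n}\|\psi^j\|_{H^1}^2\le C\|\xi^n\|^2.$$
Since $b<1$ in (8), we also have
$$\tau\sum_{j<n}\|\psi^j\|_\infty\le C\|\xi^n\|\,\tau\sum_{k=1}^n(1+t_k^{-1})^b\le C\|\xi^n\|.$$

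Sum (36) over $j<n$, and apply Lemma 9 and the Cauchy–Schwarz inequality:
$$\|\xi^n\|\le C\|\xi^0\|+CD+C\Big(\tau\sum_{j<n}F_j^2\Big)^{1/2}.$$
By (19),
$$\tau\sum_{j<n}F_j^2\le C\tau\sum_{j\le n}\|\theta^j\|^2+C(D^2+\varepsilon^4+\tau\varepsilon^2)\le C\tau\sum_{j\le n}\|\theta^j\|^2+CD^2.$$
With (32), this gives
$$\|\theta^n\|^2\le CD^2+C\tau\sum_{j\le n}\|\theta^j\|^2.$$
For small $\tau$, Gronwall's lemma yields $\|\theta^n\|\le CD$, and hence $\|e^n\|\le CD$. Finally, for $n<N$,
$$\|\tilde e^{n+1}\|\le\|e^n\|+C\tau+\tau\|z^n\|\le C(D+\tau^{1/2}\varepsilon)\le CD.$$
This proves (3) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

In the proofs of (3) and (4), equation (6) was used in three places. We check each one with the exact $L^2$ product. Everything else uses only $v^n\in\mathcal K(m^n)$ and the nodal normalization.

**Lemma 5.** We now use the pointwise identity
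$$G(m)v-G(u)\dot u=G(m)z+G(m)\hat g+\kappa\,e\times\dot u.$$
Since $|m|\le1$ and $(G(m)z,z)=\alpha\|z\|^2$, inequality (14) follows as before. So Lemma 5 and Proposition 7 hold.

**Proposition 8.** This is needed only for quasi-uniform meshes, which satisfy (S). Define $y^n$ by (22). Testing the scheme with $y^n$ gives $\|y^n\|_h^2=(G(m^n)v^n,y^n)$, so $\|y^n\|\le C\|v^n\|$. It remains to replace Step 1.

If $\tau\ge h$, then (20) gives $\|z^n\|^2\le C\tau$, so $\|v^n\|\le C$. If $\tau\le h$, test the scheme with $v^n$. Lemma 4, the inverse inequality and (19) give
$$\|v^n\|\le C\|\Delta_hm^n\|\le C\big(1+h^{-1}\|\nabla\theta^n\|\big)\le C.$$
Step 2 is unchanged.

**Lemma 9.** The right side of (34) acquires the term $(G(m)v,\phi^\perp)$. By (13), it is bounded by
$$C\|\phi^\perp\|_1+C\|z\|\|\phi^\perp\|\le C(\|\theta\|+\varepsilon\|z\|)\|\psi\|_{H^1},$$
so it is negligible. The term $J_1$ becomes
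$$(G(u)z,\phi)+(G(u)\hat g+\kappa\,e\times v,\phi).$$
Its second part is negligible, since $\|\hat g\|+\|e\|\le C(\|\theta\|+D)$ and $\|e\|_4\le C\varepsilon$. Apply (F2) to $G(u)^{\mathsf T}\phi$ and (F3) to its interpolant. This shows that the first part differs from $(G(u)z,\phi)_h$ by at most $Ch\|z\|\|\psi\|_{H^1}$, which is negligible. So (35) holds, and the rest of Section 5 is unchanged. ∎

## 7. Proof of Lemma 3

It suffices to consider real scalar $\chi$.

**Part (a), $d=2$.** This is a discrete Meyers estimate, of the type proved by Badr and Russ [18]. We give a proof for our boundary conditions using the Kerzman–Stein identity [19].

Let $\Pi_h$ be the Scott–Zhang projection onto $V_h$. On shape-regular meshes, $\|\nabla\Pi_hf\|_t\le C\|\nabla f\|_t$ [14]. Define $QF=\nabla\Pi_hf$, where $\nabla f=\mathcal HF$. By (E2), $Q$ is a projection onto $\nabla V_h$ that is uniformly bounded in $L^{4/3}$, $L^2$ and $L^4$. Thus $W=Q-Q^*$ is skew-adjoint in $L^2$, and its norms in $L^2$ and $L^{4/3}$ are at most a mesh-independent $M$.

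Let $P$ be the orthogonal projection onto $\nabla V_h$. From $PQ=Q$ and $PQ^*=P$ we get
$$P(I+W)=Q.$$
Put $c=(1+M^2)^{-1}$ and $Y=I-c(I+W)$. By skew-adjointness,
$$\|Y\|_{L^2\to L^2}^2\le(1-c)^2+c^2M^2=1-c.$$
The norm of $Y$ in $L^{4/3}$ is at most $1+M$. By the Riesz–Thorin theorem, there are $r\in(2,4)$ and $c'<1$, depending only on $M$, with $\|Y\|_{L^{r'}\to L^{r'}}\le c'$. Hence $P=c\,Q\sum_{k\ge0}Y^k$ is uniformly bounded in $L^{r'}$.

Define $p$ by $2/p=1/2+1/r$. Then $2<p<r$ and $W^{1,r'}\subset L^{(p/2)'}$. Given $F\in L^2$, write $PF=\nabla\phi$ with $\phi\in V_h$ of mean zero. Then
$$|(\nabla\chi,F)|=|(\Delta_h\chi,\phi)_h|\le C\|\Delta_h\chi\|_{p/2}\|\nabla\phi\|_{r'}\le C\|\Delta_h\chi\|_{p/2}\|F\|_{r'}.$$
This proves (S).

**Part (a), $d=3$ with (G).** Take $p=4$, and define $r\in(4,6]$ by $3(1/2-1/r)=\sigma$. Let $f\in V_h$ satisfy $(f,\phi)=a(\chi,\phi)$ for all $\phi\in V_h$. Then $f$ has mean zero and $\|f\|\le C\|\Delta_h\chi\|$.

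Solve $-\Delta\Phi=f$ as in (E1). Céa's lemma gives $\|\nabla(\chi-I_h\Phi)\|\le Ch\|f\|$. By the inverse inequality, (F1) and (G),
$$\|\nabla\chi\|_r\le Ch_{\min}^{-\sigma}h\|f\|+\|\nabla I_h\Phi\|_r\le C\|\Delta_h\chi\|.$$

**Part (b).** If (S) holds, combine it with the Gagliardo–Nirenberg inequality $\|\chi\|_\infty\le C\|\chi\|^{1-b}\|\chi\|_{W^{1,r}}^b$. Here $b<1$ because $r>d$.

It remains to treat $d=3$ under (A). We use Stampacchia's truncation method [20]. Let $\chi\ne0$ and $f=\chi-\Delta_h\chi$. For $t>0$, put
$$\chi^t=I_h(\chi-t)_+,\qquad M(t)=\sum_{\chi_i>t}\mu_i.$$
By (A) and (F4), $a(\chi,\chi^t)\ge a(\chi^t,\chi^t)$. Also $(\chi,\chi^t)_h\ge\|\chi^t\|_h^2$. The Sobolev and Hölder inequalities therefore give
$$\|\chi^t\|_6^2\le C(f,\chi^t)_h\le C\|f\|\,\|\chi^t\|_6\,M(t)^{1/3}.$$
Hence, for $l>t$,
$$M(l)\le C\|f\|^6(l-t)^{-6}M(t)^2.$$

Set $H=C_3\|f\|M(t)^{1/6}$ with $C_3$ large. By induction on $k$, the last inequality gives $M(t+H(1-2^{-k}))\le2^{-6k}M(t)$. So $M(t+H)=0$. Since $M(t)\le C\|\chi\|^2/t^2$, it follows that
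$$\max\chi\le t+C\|f\|\,(\|\chi\|/t)^{1/3}.$$
Take $t=\|\chi\|^{1/4}\|f\|^{3/4}$, and apply the same argument to $-\chi$. This proves (8) with $b=3/4$. ∎
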